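\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\cyc}{\mathrm{cyc}}
\newcommand{\tors}{\mathrm{tors}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sel}{Sel}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title[Selmer parity and root numbers for Artin twists]{Selmer parity and root numbers for Artin twists of congruent elliptic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $p$ be an odd prime. Suppose that two elliptic curves over a number field have good ordinary reduction above $p$ and isomorphic $p$-torsion. Jha, Mandal and Shekhar showed that the $p$-parity conjectures for their twists by an orthogonal Artin representation are equivalent, assuming among other things that a $\mu$-invariant vanishes. We give a short proof which uses neither Selmer groups over infinite extensions nor the classification of reduction types. It needs none of the auxiliary hypotheses.
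\end{abstract}

\maketitle

\section*{Introduction}

This article gives a short proof that the $p$-parity conjecture for orthogonal Artin twists is preserved by mod $p$ congruences between ordinary elliptic curves.

Let $E$ be an elliptic curve over a number field $F$, and let $K/F$ be a finite Galois extension with group $\Delta$. Write $S_p(E/K)$ for the $p^\infty$-Selmer group. For a representation $\sigma$ of $\Delta$ over $\overline{\Q}_p$, put
\[
X_p(E/K)=\Hom\big(S_p(E/K),\Q_p/\Z_p\big)\otimes_{\Z_p}\overline{\Q}_p,
\qquad
s_p(E/F,\sigma)=\dim\Hom_\Delta\big(\sigma,X_p(E/K)\big).
\]
The number $s_p(E/F,\sigma)$ does not change when $K$ is enlarged. If $\sigma$ is self-dual, the twist of $E$ by $\sigma$ has a root number $W(E/F,\sigma)=\pm1$, and the $p$-parity conjecture predicts that
\begin{equation}\label{parity}
W(E/F,\sigma)=(-1)^{s_p(E/F,\sigma)}.
\end{equation}
We call $\sigma$ orthogonal if it preserves a non-degenerate symmetric bilinear form.

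\begin{theorem}[Theorem \ref{main}]\label{intro}
Let $p$ be an odd prime. Let $E_1,E_2$ be elliptic curves over $F$ with good ordinary reduction at every prime above $p$, such that $E_1[p]\cong E_2[p]$ as $G_F$-modules. Then, for every orthogonal representation $\sigma$ of $\Delta$,
\[
\frac{W(E_1/F,\sigma)}{W(E_2/F,\sigma)}=(-1)^{s_p(E_1/F,\sigma)-s_p(E_2/F,\sigma)}.
\]
\end{theorem}

This contains the main theorem of Jha, Mandal and Shekhar \cite[Theorem 3.5]{JMS}, which extended results of \cite{Sh,AAS} for trivial $\sigma$. In \cite{JMS}, $\sigma$ is irreducible, and the curves and the isomorphism come from a subfield $k\subset F$ whose primes above $p$ ramify in $k(\mu_p)$. It is also assumed there that $K\cap F_\cyc=F$, that $E_1[p](K)=0$, and that $S_p(E_1/K_\cyc)[p]$ is finite. The last condition says that the Selmer group over $K_\cyc$ is cotorsion with $\mu=0$.

The proof in \cite{JMS} compares $\lambda$-invariants by the method of Greenberg and Vatsal \cite{GV}, and descends to $F$ by a parity theorem of Greenberg. It then computes local Iwasawa invariants and local root numbers for every possible pair of reduction types, with extra cases when $p=3$. Garai, Jha and Shekhar \cite[Theorem 1.4]{GJS} have recently extended the result to Panchishkin representations of $G_\Q$. They also pass through Selmer groups over the cyclotomic $\Z_p$-extension, and they keep the cotorsion and $\mu=0$ hypotheses.

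We show instead that both sides in Theorem \ref{intro} are congruent, modulo a prime above $p$, to
\begin{equation}\label{R}
R=\prod_{v\nmid p\infty}\frac{D_v(E_2)}{D_v(E_1)},
\qquad\text{where}\quad
D_v(E)=\det\big(-\Phi_v\mid (V_pE\otimes\sigma)^{I_v}\big).
\end{equation}
Here $v$ runs over a finite set containing the primes $v\nmid p$ at which either representation ramifies. For the root numbers, this follows at once from a congruence of Deligne. For the Selmer groups, Poitou--Tate duality expresses the change of parity as a sum of arithmetic local constants. The main simplification is to evaluate these over a sufficiently high \emph{finite} layer of $F_\cyc$. This base change has odd degree, so it preserves parities. After it, each local constant can be read off from one exact sequence, at the primes above $p$ as well as at the others.

The arithmetic local constants and Proposition \ref{MR} are due to Mazur and Rubin \cite{MR}; for the formulation by Lagrangian subspaces see \cite{KMR}. Their agreement with root numbers away from $p$ is a theorem of Nekov\'a\v{r} \cite[Theorem 2.17]{Ne}. We follow him in using the unramified subspace and Deligne's congruence, but we do not need his theorem. The congruence also appears in \cite[Lemma 3.3]{JMS}, under an assumption on conductors. The primes above $p$ were singled out in \cite[Remark 4.1]{JMS} as the obstacle to this approach. Compatibility results at such primes are proved in various settings in \cite{Ne,Ne2,BKNO,GJS}, and \cite{GJS} also climbs the cyclotomic tower for this purpose. Here Lemma \ref{atp} deals with them directly, however $\sigma$ ramifies.

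Besides standard Galois cohomology and the formal properties of root numbers, we quote three results: Flach's form of the Cassels--Tate pairing, the self-duality of $X_p(E/K)$, and Deligne's congruence. Each is stated where it is used.

Section \ref{s1} sets up the Selmer groups. Section \ref{s2} compares the multiplicities, and Section \ref{s3} compares the root numbers and completes the proof. Section \ref{s4}, which the proof does not need, explains the link with the local invariants of \cite{JMS}.

\medskip
\noindent\textbf{Notation:} We fix an isomorphism $\overline{\Q}_p\cong\mathbb{C}$, compatible with the chosen embeddings of $\overline{\Q}$. The cyclotomic $\Z_p$-extension of $F$ is $F_\cyc=\bigcup F_n$, with $[F_n:F]=p^n$. At a finite prime $v$, we write $I_v$ for the inertia group and $\Phi_v$ for a geometric Frobenius. We write $h^j$ for the dimension of $H^j$ over the field of coefficients.

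\section{The algebraic setting}\label{s1}

The hypotheses of Theorem \ref{intro} are in force throughout. The letter $E$ denotes either curve, and objects attached to $E_i$ carry an index $i$ when necessary. Let $\Sigma$ be a finite set of places of $F$ containing those above $p\infty$, the bad primes of both curves and the primes ramified in $K$. Put $\Sigma_0=\{v\in\Sigma: v\nmid p\infty\}$; the product \eqref{R} is taken over $\Sigma_0$. Let $F_\Sigma$ be the maximal extension of $F$ unramified outside $\Sigma$. Since $p$ is odd, the infinite places contribute nothing to the cohomological arguments.

Realise $\sigma$ and its symmetric form over a finite extension $\cF$ of $\Q_p$, with ring of integers $O$, uniformizer $\pi$ and residue field $\ff$. The following lemma is well known.

\begin{lemma}\label{lattice}
After enlarging $\cF$, there is a $\Delta$-stable lattice $L_\sigma$ in $\sigma$ which equals its dual lattice.
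\end{lemma}

\begin{proof}
Let $L$ be maximal among the $\Delta$-stable lattices contained in their duals, and let $L^\#$ be its dual. If $\pi^rL^\#\subset L$ with $r\ge2$, then the form is integral on $L+\pi^{r-1}L^\#$, so $\pi^{r-1}L^\#\subset L$. Hence $\pi L^\#\subset L$. So $L^\#$ and $L$ have bases $(e_j)$ and $(\pi^{a_j}e_j)$ with $a_j\in\{0,1\}$. Adjoin $\varpi=\sqrt\pi$ to $\cF$. The $\Delta$-stable lattices $L+\varpi L^\#$ and $L^\#\cap\varpi^{-1}L$ are dual to each other, and both have the basis $(\varpi^{a_j}e_j)$.
\end{proof}

Fix such an $\cF$ and $L_\sigma$, and put
\[
T=T_pE\otimes_{\Z_p}L_\sigma,\qquad V=T\otimes_O\cF,\qquad A=V/T,\qquad M=T/\pi T\cong A[\pi].
\]
The Weil pairing and the form on $L_\sigma$ give a perfect alternating pairing $T\times T\to O(1)$. For $v\mid p$, reduction of $E$ gives an exact sequence
\[
0\to T^+\to T\to T^-\to0,\qquad T^-=T_p\widetilde E_v\otimes L_\sigma,
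\]
in which $T^+$ is its own annihilator. There are corresponding sequences for $V$, $A$ and $M$. An elliptic curve over a finite field or a non-archimedean local field has finite torsion, so
\begin{equation}\label{H0}
H^0(F_v,V)=0\quad(v\nmid\infty),\qquad H^0(F_v,V^-)=0\quad(v\mid p).
\end{equation}

Let $v$ be finite and let $Y$ be $V$ or $M$. Local duality gives a non-degenerate form on $H^1(F_v,Y)$, which is symmetric because the pairing on $Y$ is alternating. A subspace is \emph{Lagrangian} if it equals its orthogonal complement. For $v\mid p$, the two maps in the exact sequence
\begin{equation}\label{ord}
H^1(F_v,Y^+)\to H^1(F_v,Y)\to H^1(F_v,Y^-)
\end{equation}
are transposes of each other. So the kernel of the second is Lagrangian. When $Y=V$, we call this kernel $H^1_f(F_v,V)$. For $v\nmid p$, duality, \eqref{H0} and the Euler characteristic formula give $H^1(F_v,V)=0$, and we put $H^1_f(F_v,V)=0$.

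Let $H^1_f(F_v,T)$ be the inverse image of $H^1_f(F_v,V)$ in $H^1(F_v,T)$, and let $H^1_f(F_v,A)$ be its image in $H^1(F_v,A)$. In $H^1(F_v,M)$, the image of $H^1_f(F_v,T)$ equals the inverse image of $H^1_f(F_v,A)$, and it is Lagrangian \cite[Lemma 1.3.8 and Proposition 1.4.3]{Ru}. We denote this subspace by $\cL_v$. Let
\[
\Sel(V)\subset H^1(F_\Sigma/F,V),\quad \Sel(A)\subset H^1(F_\Sigma/F,A),\quad \Sel(\cL)\subset H^1(F_\Sigma/F,M)
\]
be the subgroups defined by these local conditions at the finite primes of $\Sigma$.

\begin{prop}\label{flach}
We have $s_p(E/F,\sigma)\equiv\dim_\ff\Sel(\cL)-h^0(F,M)\pmod 2$.
\end{prop}

\begin{proof}
At a prime $u\mid p$ of $K$, the Kummer image in $H^1(K_u,V_pE)$ is the kernel of the map to $H^1(K_u,V_p\widetilde E_v)$ \cite[Proposition 2.2]{Gr}. So restriction to $K$ identifies $\Sel(V)\otimes\overline{\Q}_p$ with $\Hom_\Delta(X_p(E/K),\sigma)$. Hence $s_p(E/F,\sigma)=\dim\Sel(V)$, which is the $O$-corank of $\Sel(A)$.

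Flach's theorem \cite[Theorems 1 and 2]{Fl} applies to a lattice with a perfect alternating pairing into $O(1)$ and self-dual local conditions on $V$. It gives a non-degenerate skew-symmetric pairing on the finite module $\Sel(A)/\Sel(A)_{\mathrm{div}}$. (One passes to $\Z_p$-coefficients by a trace; by functoriality, $\langle ax,y\rangle=\langle x,ay\rangle$ for $a\in O$.) As $p$ is odd, this module is a direct sum of two isomorphic $O$-modules. Thus $\dim_\ff\Sel(A)[\pi]\equiv s_p(E/F,\sigma)\pmod2$.

Finally, there is an exact sequence
\[
0\to H^0(F,A)/\pi\to\Sel(\cL)\to\Sel(A)[\pi]\to0.
\]
Its first term has dimension $h^0(F,M)$, because $H^0(F,A)$ is finite.
\end{proof}

Let $H$ be a finite-dimensional $\ff$-space with a non-degenerate symmetric form. For Lagrangian subspaces $X,Y$, put
\[
d(X,Y)=\dim X/(X\cap Y)\bmod 2 .
\]
We recall a classical fact (cf.\ \cite[\S2]{KMR}).

\begin{lemma}\label{three}
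For Lagrangian subspaces $X,Y,Z$ we have $d(X,Z)=d(X,Y)+d(Y,Z)$.
\end{lemma}

\begin{proof}
Choose complements $X'$ and $Y'$ of $X\cap Y$ in $X$ and $Y$. They are perfectly paired. Exchange a basis of $X'$ with the dual basis of $Y'$, and fix $(X'\oplus Y')^\perp$. This is an isometry taking $X$ to $Y$, of determinant $(-1)^{d(X,Y)}$. An isometry preserving $X$ has determinant $1$, since $H/X$ is dual to $X$. So every isometry taking $X$ to $Y$ has determinant $(-1)^{d(X,Y)}$. Now compose isometries.
\end{proof}

\section{Comparison of the multiplicities modulo $2$}\label{s2}

Use the isomorphism $E_1[p]\cong E_2[p]$ to identify $M_1$ and $M_2$ with one module $M$. Two non-zero alternating forms on a plane are proportional, so the two pairings on $M$ differ by a scalar. They therefore define the same Lagrangian subspaces.

\subsection{Reduction to local constants}

\begin{prop}\label{MR}
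We have
\[
s_p(E_1/F,\sigma)-s_p(E_2/F,\sigma)\equiv\sum_{v\in\Sigma,\ v\nmid\infty}d(\cL^1_v,\cL^2_v)\pmod2.
\]
\end{prop}

\begin{proof}
By Poitou--Tate duality, the localisation map $H^1(F_\Sigma/F,M)\to\bigoplus_{v\in\Sigma}H^1(F_v,M)$ has a Lagrangian image $Z$. Let $c$ be the dimension of its kernel, and put $\cL^i=\bigoplus_v\cL^i_v$. Then $\dim\Sel(\cL^i)=c+\dim(Z\cap\cL^i)$. By Proposition \ref{flach}, the left side is $d(\cL^1,Z)+d(Z,\cL^2)$ modulo $2$. By Lemma \ref{three}, this is $d(\cL^1,\cL^2)$.
\end{proof}

\subsection{A base change of odd degree}

For $v\in\Sigma_0$, the maximal divisible submodule of $A^{I_v}$ is $V^{I_v}/T^{I_v}$. Let $C_v$ be the quotient, which is finite. Consider two conditions on $E$.
\begin{enumerate}
\item[(C1)] For $v\in\Sigma_0$, the automorphism $\Phi_v$ of $C_v$ has order prime to $p$.
\item[(C2)] For $v\mid p$, the connecting map $H^1(F_v,T^-)\to H^2(F_v,T^+)$ vanishes on $H^1(F_v,T^-)_\tors$.
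\end{enumerate}
When we work over $F_n$, we replace $K$ by $KF_n$, $\sigma$ by its restriction, and $\Sigma$ by the set of places above it. We keep the lattice $L_\sigma$.

\begin{lemma}\label{base}
For all $n$ we have $s_p(E/F_n,\sigma)\equiv s_p(E/F,\sigma)\pmod2$. For all large $n$, conditions \textup{(C1)} and \textup{(C2)} hold over $F_n$.
\end{lemma}

\begin{proof}
By Frobenius reciprocity, $s_p(E/F_n,\sigma)=\sum_\chi s_p(E/F,\sigma\otimes\chi)$, where $\chi$ runs over the characters of $\Gal(F_n/F)$. For every finite Galois extension $K'/F$, the representation $X_p(E/K')$ of $\Gal(K'/F)$ is self-dual \cite[Theorem 1.1]{DD}. So the terms for $\chi$ and $\chi^{-1}$ are equal. As $p$ is odd, only $\chi=1$ contributes modulo $2$.

Only finitely many primes $w$ of $F_\cyc$ lie above a finite prime $v$. We may therefore treat them one at a time, and the degrees $[F_{n,w}:F_v]$ are unbounded powers of $p$.

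If $v\nmid p$, then $F_{n,w}/F_v$ is unramified. So $C_v$ is unchanged and $\Phi_v$ is raised to the power $[F_{n,w}:F_v]$. This gives (C1) for large $n$.

If $v\mid p$, put $B_n=H^0(F_{n,w},A^-)$. By \eqref{H0}, $B_n\cong H^1(F_{n,w},T^-)_\tors$, compatibly with restriction. The residue fields of $KF_\cyc$ above $p$ are finite, so the groups $B_n$ have bounded order. Choose $m$ with $B_n=B_m$ for all $n\ge m$. On torsion classes, the connecting map over $F_{n,w}$ then factors through the restriction
\[
H^2(F_{m,w},T^+)\to H^2(F_{n,w},T^+).
\]
This map is dual to the norm $B_n\to B_m$, which is multiplication by $[F_{n,w}:F_{m,w}]$ on the finite $p$-group $B_m$. It vanishes for large $n$, which gives (C2).
\end{proof}

\subsection{Computation of the local constants}

We compare $\cL_v$ with the subspace
\[
\cU_v=\begin{cases}
\ker\big(H^1(F_v,M)\to H^1(I_v,M)\big)&\text{if }v\nmid p,\\
\ker\big(H^1(F_v,M)\to H^1(F_v,M^-)\big)&\text{if }v\mid p.
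\end{cases}
\]
It is Lagrangian. For $v\mid p$ this was noted after \eqref{ord}. For $v\nmid p$, it is isotropic because $G_{F_v}/I_v$ has cohomological dimension $1$, and its dimension is $h^0(F_v,M)=\frac12h^1(F_v,M)$.

\begin{lemma}[away from $p$]\label{away}
Let $v\in\Sigma_0$, and assume \textup{(C1)} for both curves. Then
\[
(-1)^{d(\cL_v^1,\cL_v^2)}\equiv D_v(E_2)/D_v(E_1)\pmod\pi.
\]
\end{lemma}

\begin{proof}
Fix one curve $E$, and drop the subscript from $I_v$, $\Phi_v$ and $C_v$. Put $N=T^I/\pi T^I\subset M^I$. Since $V^I/T^I$ is divisible, $M^I/N\cong C[\pi]$ and $A^I/\pi\cong C/\pi$. Multiplication by $\pi$ on $A$ therefore gives an exact sequence
\begin{equation}\label{inertia}
0\to C/\pi\to H^1(I,M)\to H^1(I,A).
\end{equation}
The group $I$ is an extension of $\Z_p(1)$ by a profinite group of order prime to $p$. Hence $H^1(I,Y)=Y(-1)_I$ for $Y=M,A$. The pairing on $T$ now identifies the last map in \eqref{inertia} with
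\[
\Hom_O(M^I,\cF/O)\to\Hom_O(T^I,\cF/O).
\]
Thus $C/\pi$ is dual to $M^I/N\cong C[\pi]$.

Since $C$ is finite, $C/\pi$ and $C[\pi]$ also have the same composition factors as $O[\Phi]$-modules. So the eigenvalues of $\Phi$ on either, counted with multiplicity, are stable under inversion. In $\det(-\Phi\mid C[\pi])$ the eigenvalues other than $\pm1$ cancel in pairs. If $t$ is the multiplicity of the eigenvalue $1$, we get
\begin{equation}\label{det}
(-1)^t=\det(-\Phi\mid M^I/N)=\det(-\Phi\mid M^I)/D_v(E)\quad\text{in }\ff.
\end{equation}

As $H^1_f(F_v,A)=0$, the space $\cL_v$ is the image of $H^0(F_v,A)$ under the connecting map. By \eqref{inertia}, $\cL_v/(\cL_v\cap\cU_v)$ is isomorphic to the image of $H^0(F_v,A)$ in $C/\pi$. By \eqref{H0}, $\Phi-1$ is surjective on $V^I/T^I$, so $H^0(F_v,A)$ maps onto $C^{\Phi=1}$. By (C1), $C^{\Phi=1}$ maps onto $(C/\pi)^{\Phi=1}$, and the latter has dimension $t$. Hence $d(\cL_v,\cU_v)\equiv t\pmod 2$.

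Neither $\cU_v$ nor $M^I$ depends on the curve. The lemma follows from \eqref{det} and Lemma \ref{three}.
\end{proof}

\begin{lemma}[above $p$]\label{atp}
Let $v\mid p$, and assume \textup{(C2)} for both curves. Then $d(\cL^1_v,\cL^2_v)=0$.
\end{lemma}

\begin{proof}
All cohomology groups in this proof are taken over $F_v$. Fix one curve, and put $B=H^1(T^-)_\tors\cong H^0(A^-)$. By definition, $H^1_f(T)$ is the inverse image of $B$ in $H^1(T)$. By (C2), it maps onto $B$. So $\cL_v/(\cL_v\cap\cU_v)$ is isomorphic to the image of $B$ in $H^1(T^-)/\pi\subset H^1(M^-)$. Since $B$ is a finite direct summand of $H^1(T^-)$, this image has dimension $\dim B/\pi=\dim B[\pi]=h^0(M^-)$. Lemma \ref{three} gives
\begin{equation}\label{sum}
d(\cL^1_v,\cL^2_v)\equiv h^0(M_1^-)+d(\cU^1_v,\cU^2_v)+h^0(M_2^-)\pmod2.
\end{equation}
If the kernels of reduction in $E_1[p]=E_2[p]$ coincide, then $M_1^-=M_2^-$ and $\cU_v^1=\cU_v^2$, and we are done. (This is the only case that occurs under the hypotheses of \cite{JMS}.)

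Otherwise $E_1[p]\cong\widetilde E_{1,v}[p]\oplus\widetilde E_{2,v}[p]$ is unramified at $v$, and so is its determinant $\mu_p$. Then $p-1$ divides $[F_v:\Q_p]$, which is therefore even. Moreover $M=M_1^+\oplus M_2^+$, so $\cU_v^1\cap\cU_v^2=0$ and $M_1^+\cong M_2^-$. The Euler characteristic formula and duality give
\[
\dim\cU^1_v=h^1(M_1^+)=h^0(M_2^-)+h^0(M_1^-)+[F_v:\Q_p]\dim\sigma.
\]
So the right side of \eqref{sum} is again even.
\end{proof}

\subsection{The formula on the algebraic side}

\begin{theorem}\label{alg}
We have $(-1)^{s_p(E_1/F,\sigma)-s_p(E_2/F,\sigma)}\equiv R\pmod\pi$.
\end{theorem}

\begin{proof}
If (C1) and (C2) hold for both curves, this follows from Proposition \ref{MR} and Lemmas \ref{away} and \ref{atp}. By Lemma \ref{base}, the theorem therefore holds over some $F_n$, and its left side is the same over $F_n$ as over $F$.

A prime $v\in\Sigma_0$ is unramified in $F_n$. It splits into $p^n/f$ primes $w$ of some odd residue degree $f$, and $D_w(E)=D_v(E)^f$ for each of them. So the right side over $F_n$ is $R^{p^n}$. The map $x\mapsto x^{p^n}$ is injective on $\ff$ and fixes $\pm1$, so the theorem holds over $F$.
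\end{proof}

\section{Relation with root numbers}\label{s3}

\subsection{Standard facts on root numbers}

The global root number is the product of the local root numbers $W(E/F_v,\sigma)$. These equal $(-1)^{\dim\sigma}$ at an infinite place, and $(\det\sigma|_{G_{F_v}})(-1)$ at a prime of good reduction \cite[Theorem 2(i) and Proposition 8(i)]{Ro2}. So they agree for $E_1$ and $E_2$ outside $\Sigma_0$.

Let $v\in\Sigma_0$. Choose an additive character of $F_v$ of conductor exponent $0$ and the self-dual Haar measure. Let uniformizers correspond to geometric Frobenius elements. We use the following facts.
\begin{enumerate}
\item[(i)] \cite[Th\'eor\`eme 6.5]{De} Deligne's constant $\varepsilon_0(r)\ne0$ is defined for smooth representations $r$ of the Weil group of $F_v$ over $\overline{\Q}_p$ or $\overline{\ff}$. It is multiplicative in short exact sequences. If $r$ is defined over $O$, then $\varepsilon_0(r)$ is a $p$-adic unit, and its reduction is $\varepsilon_0(r\bmod\pi)$.
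\item[(ii)] \cite[5.1 and 8.12]{De} The semisimplification $V^{\mathrm{ss}}$ of $V|_{G_{F_v}}$ is smooth on the Weil group. The $\varepsilon$-factor of the Weil--Deligne representation attached to $V$ is
\[
\varepsilon(V)=\varepsilon_0(V^{\mathrm{ss}})\det(-\Phi_v\mid V^{I_v})^{-1}.
\]
\item[(iii)] \cite[\S\S11--12]{Ro1} We have $\varepsilon(V)\,\varepsilon(V^*(1))=(\det V)(-1)$. A Tate twist multiplies $\varepsilon$ by a positive number, so $W(E/F_v,\sigma)=\varepsilon(V)/|\varepsilon(V)|$.
\end{enumerate}

\subsection{The ratio of the root numbers}

\begin{prop}\label{root}
For $v\in\Sigma_0$ we have
\[
\frac{W(E_1/F_v,\sigma)}{W(E_2/F_v,\sigma)}\equiv\frac{D_v(E_2)}{D_v(E_1)}\pmod\pi.
\]
Consequently $W(E_1/F,\sigma)/W(E_2/F,\sigma)\equiv R\pmod\pi$.
\end{prop}

\begin{proof}
We have $V\cong V^*(1)$. Also $\det V$ is a power of the cyclotomic character, which is unramified at $v$. By (iii), $\varepsilon(V)^2=1$, and so $W(E/F_v,\sigma)=\varepsilon(V)$.

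Intersect $T$ with a composition series of $V|_{G_{F_v}}$. The graded pieces form a stable lattice in $V^{\mathrm{ss}}$ whose reduction has the same composition factors as $M$. By (i) and (ii),
\[
W(E/F_v,\sigma)\,D_v(E)=\varepsilon_0(M)\quad\text{in }\overline{\ff}^{\,\times}.
\]
The right side is the same for both curves.
\end{proof}

\subsection{Multiplicities and root numbers}

\begin{theorem}\label{main}
Under the hypotheses of Theorem \ref{intro},
\[
\frac{W(E_1/F,\sigma)}{W(E_2/F,\sigma)}=(-1)^{s_p(E_1/F,\sigma)-s_p(E_2/F,\sigma)}.
\]
Hence \eqref{parity} is true for both of $(E_1,\sigma)$ and $(E_2,\sigma)$, or for neither.
\end{theorem}

\begin{proof}
Both sides are $\pm1$. By Theorem \ref{alg} and Proposition \ref{root}, they are congruent modulo $\pi$. Since $p$ is odd, they are equal.
\end{proof}

\subsection{Examples}

Two cases of \eqref{parity} over $\Q$ are obtained conditionally in \cite[Corollaries 3.10 and 3.12]{JMS}. The first has $p=3$, the curve 737.a1 and a dihedral field of degree $10$ and discriminant $1093^5$. The second has $p=5$, the curve 364.a1 and an $S_3$-field of discriminant $257^3$. In both, $\sigma$ is irreducible of dimension $2$. The condition imposed there, on the order of a Tate--Shafarevich group, serves only to ensure that $\mu=0$. Granting the numerical computations of \cite{JMS}, which we have not repeated, Theorem \ref{main} removes it.

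\section{Relation with the local Iwasawa invariants}\label{s4}

Let $w$ be a prime of $F_\cyc$ above $v\in\Sigma_0$. The invariant $\delta_{E,v}(\sigma)$ of \cite{JMS} is the $O$-corank of $H^1(F_{\cyc,w},A)$. This group is the submodule of $H^1(I_v,A)=\Hom_O(T^{I_v},\cF/O)$ fixed by the prime-to-$p$ part of $G_{F_v}/I_v$. So $\delta_{E,v}(\sigma)$ is the multiplicity of the eigenvalue $1$ of $\Phi_v$ on $N=T^{I_v}/\pi T^{I_v}$ (cf.\ \cite[Proposition 2.4]{GV}).

With $t$ as in \eqref{det}, the sum $t+\delta_{E,v}(\sigma)$ is then the multiplicity of $1$ on $M^{I_v}$, which is the same for both curves. The proof of \eqref{det} did not use (C1), so Proposition \ref{root} gives
\[
\frac{W(E_1/F_v,\sigma)}{W(E_2/F_v,\sigma)}=(-1)^{\delta_{E_1,v}(\sigma)-\delta_{E_2,v}(\sigma)}.
\]
This is the identity checked for each pair of reduction types in \cite{JMS}. See \cite{GJS} for more general representations.

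\end{document}
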